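\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\ehzcap}{c_{_{\rm EHZ}}}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title{A Stronger Counterexample to Viterbo's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an explicit convex domain in $\R^4$ whose symplectic systolic ratio exceeds $1.071$. The pentagon product of Haim-Kislev and Ostrover has ratio $1.047\ldots$. It follows that Viterbo's volume-capacity inequality fails in $\R^{2n}$ by a factor larger than $1.071^{\lfloor n/2\rfloor}$ for every $n\ge 2$, which also improves the exponential rate of failure.
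\end{abstract}

\section{Introduction and Results}

Symplectic capacities, which go back to Gromov's non-squeezing theorem~\cite{gromov}, measure the size of a subset of phase space in units of area. For a convex domain $K\subset\R^{2n}$, that is, a compact convex set with nonempty interior, several of the classical capacities are equal to the least action of a closed characteristic on $\partial K$. This number is the Ekeland--Hofer--Zehnder capacity $\ehzcap(K)$. It is compared with the volume by means of the systolic ratio
\[
\Sys(K)=\frac{\ehzcap(K)^n}{n!\,\Vol(K)},
\]
which equals one for a ball. Viterbo's conjecture~\cite{viterbo}, applied to this capacity, predicted that $\Sys(K)\le 1$ for all convex domains.

\medskip

The inequality holds near the ball~\cite{abhs,AB} and for domains invariant under the Hopf circle action (see~\cite{GHR}). In general it holds up to a factor $C^n$, where $C$ is universal~\cite{AMO}. Haim-Kislev and Ostrover~\cite{HKO} disproved the conjecture. They showed that the Lagrangian product of two suitably placed regular pentagons has systolic ratio $(3+\sqrt5)/5=1.0472\ldots$, and they obtained the $\lfloor n/2\rfloor$-th power of this number in $\R^{2n}$. They also asked for the value of $\Sys(\mathcal K^{2n})$, the maximum of $\Sys$ over all convex domains in $\R^{2n}$ \cite[Question~2]{HKO}. Balitskiy, Mitrofanov and Polyanskii~\cite{BMP} have since explained the example through a covering problem for triangles, and bounded the ratio of four-dimensional Lagrangian products by $\sqrt2$. We know of no larger lower bound in the literature than that of~\cite{HKO}. Our main result improves it in every dimension.

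\begin{theorem}\label{main}
For every $n\geq 2$ there is a convex domain $K\subset\R^{2n}$ with
\[
\Sys(K)>1.071^{\lfloor n/2\rfloor}.
\]
\end{theorem}

The four-dimensional example is built from a circle action whose generic orbit is a trefoil knot. To describe it, equip $\C^2$ with the Euclidean inner product $\langle\cdot,\cdot\rangle$ and with the symplectic form
\[
\omega=\tfrac1\pi\,(3\,dx_1\wedge dy_1+2\,dx_2\wedge dy_2),\qquad z_j=x_j+iy_j .
\]
This form becomes standard after the coordinates are rescaled. Capacity is measured with $\omega$, and $\Vol$ with $\omega^2/2$. Let $\nu$ be the uniform probability measure on the unit sphere $S^3$, and put $R_\theta z=(e^{2i\theta}z_1,e^{3i\theta}z_2)$. For $0\le t\le \pi/12$ write $k=\cos 2t$ and $Q=2k^2-k+2$, and define $n_t=(a_t,b_t)\in\R_{>0}^2\subset\C^2$ by
\[
a_t^2=\frac{3(2k-1)}{kQ},\qquad b_t^2=\frac{4}{(2k+1)Q}.
\]
Consider the convex, $R_\theta$-invariant functions
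\[
g_t(z)=\max_{\theta}\,\langle R_\theta z,n_t\rangle,\qquad g(z)=\max_{0\le t\le\pi/12}g_t(z).
\]
Let $W(\tau)=\nu\{z\in S^3: g(z)<\tau\}$ and $h_0=2+W(1)$, and set
\begin{equation}\label{defH}
\chi(\tau)=\begin{cases}2+W(\tau),&\tau\le1,\\ h_0\tau^2,&\tau\ge1,\end{cases}
\qquad H(z)=|z|^2\,\chi\Bigl(\frac{g(z)}{|z|}\Bigr),\qquad \Omega=\{H\le1\},
\end{equation}
with $H(0)=0$. Theorem~\ref{main} rests on the following properties of this domain.

\begin{proposition}\label{mainprop}
The domain $\Omega$ is convex, $\ehzcap(\Omega)=1$, and $2\Vol(\Omega)<0.9337$.
\end{proposition}

The idea behind~\eqref{defH} is as follows. The ball of capacity one is given by the Hamiltonian $3|z_1|^2+2|z_2|^2$, whose value at a point of $S^3$ is $2$ plus the measure of the corresponding sublevel set. We keep this rule on $\{g<1\}$, where it makes the flow modulo $R_\theta$ periodic with period one. On the rest of the sphere, which is a thick neighborhood of a trefoil, $H$ grows faster than the rule would prescribe, and this saves volume. No short characteristics appear there, because a closed one has to travel along the whole trefoil. The principle of changing a periodic flow on a solid torus that closes up only after several turns is due to Abbondandolo, Bramham, Hryniewicz and Salom\~ao~\cite{abhs,abhs2}, who used it for star-shaped and for dynamically convex domains. The task here is to apply it on a large region without losing convexity.

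\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Proposition~\ref{mainprop} gives $\Sys(\Omega)>1/0.9337>1.071$. The symplectic $2$-product of convex domains $K_1,K_2$ with the origin in their interiors is the convex domain
\[
K_1\otimes_2K_2=\bigcup_{0\le x\le1}\sqrt{1-x}\,K_1\times\sqrt{x}\,K_2 .
\]
If $\ehzcap(K_1)=\ehzcap(K_2)$, then $K_1\otimes_2K_2$ has this same capacity, and its systolic ratio is $\Sys(K_1)\Sys(K_2)$ (see~\cite{pprod}, in particular Theorem~1.2). As in~\cite{HKO}, take the $2$-product of $\lfloor n/2\rfloor$ copies of $\Omega$, together with a disc of area one when $n$ is odd.
\end{proof}

\begin{remark}
The systolic ratio is continuous in the Hausdorff metric. Hence $K$ in Theorem~\ref{main} can be chosen to be a polytope, or to be smooth and strictly convex.
\end{remark}

\begin{remark}
The frequencies $2$ and $3$ are already hidden in the pentagon product. Put $q=q_1+iq_2$ and $p=p_1+ip_2$, and use the unitary coordinates $w_1=-(q+ip)/\sqrt2$, $w_2=-(\bar q+i\bar p)/\sqrt2$. The domain of~\cite{HKO} is then cut out by the ten inequalities
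$\mathrm{Re}(e^{2i\theta}w_1+e^{3i\theta}w_2)\le\sqrt2\cos\frac\pi5$, $\theta\in\frac\pi5\Z$.
\end{remark}

\subsection{Discussion and Open Questions}

\noindent{\bf (i) The Optimal Constant.}
Theorem~\ref{main} does not determine $\Sys(\mathcal K^{2n})$, even for $n=2$, and we do not claim that $\Omega$ is a maximizer. By the product formula and~\cite{AMO}, the sequence $\Sys(\mathcal K^{2n})^{1/n}$ has a finite limit. The theorem raises the lower bound for this limit from $1.0233$ to $1.0348$. Is the limit strictly larger than $\Sys(\mathcal K^4)^{1/2}$?

\medskip

\noindent{\bf (ii) Symmetry.}
In $\R^4$, Viterbo's inequality is known for convex domains invariant under a free circle action of Hopf type~\cite{vialaret,MRV}, or under the quaternion group~\cite{CT}. The action $R_\theta$ has two exceptional orbits and does not contain $-\mathrm{Id}$, so these results do not apply to $\Omega$. For products of a centrally symmetric body and its polar, the inequality is equivalent to the symmetric Mahler conjecture~\cite{AKO}, a proof of which is given in the recent preprint~\cite{OAI}. Our construction says nothing about general centrally symmetric domains \cite[Question~1]{HKO}.

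\section{Support Functions of Trefoils}

In this section we describe the level sets of $g$ on $S^3$. For $z=(Xe^{i\theta_1},Ye^{i\theta_2})\in S^3$ with $X,Y\ge0$, put
\[
s=Y^2,\qquad \varphi\equiv3\theta_1-2\theta_2 \pmod{2\pi},\qquad -\pi\le\varphi\le\pi .
\]
Away from the circles $s=0$ and $s=1$ the action is free, and its orbits are the level sets of $(s,\varphi\bmod 2\pi)$. The image of $\nu$ in these coordinates is $\frac1{2\pi}\,ds\,d\varphi$. Let $\Sigma\subset S^3$ be the union of $\{\varphi=\pm\pi\}$ with the two circles.

\begin{lemma}\label{lem-max}
Let $0<s<1$. Then $g_t(z)=a_tX\cos\alpha+b_tY\cos\beta$, where $(\alpha,\beta)$ is the unique solution of
\begin{equation}\label{crit}
\alpha,\beta\ge0,\qquad 3\alpha+2\beta=|\varphi|,\qquad 2a_tX\sin\alpha=3b_tY\sin\beta .
\end{equation}
The maximum of $\langle\cdot,n_t\rangle$ on the orbit of $z$ is attained exactly at $(Xe^{\pm i\alpha},Ye^{\mp i\beta})$, where $\pm$ is the sign of $\varphi$, and both signs occur if $|\varphi|=\pi$. The function $g_t(s,\varphi)$ is smooth in $t$ and in $(s,\varphi)\in(0,1)\times[-\pi,\pi]$. It is even in $\varphi$ and strictly decreasing in $|\varphi|$.
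\end{lemma}

\begin{proof}
The orbit consists of the points $(Xe^{i\alpha},Ye^{-i\beta})$ with $\alpha,\beta\in[-\pi,\pi]$ and $3\alpha+2\beta\equiv\varphi$. For such a point $3|\alpha|+2|\beta|\ge|\varphi|$. If the inequality is strict, shrink $(|\alpha|,|\beta|)$ proportionally until equality holds, and give both angles the sign of $\varphi$. This produces a point of the orbit with a larger value. On the segment $\alpha,\beta\ge0$, $3\alpha+2\beta=|\varphi|$ we have $\alpha\le\pi/3$ and $\beta\le\pi/2$. The function to be maximized therefore has negative second derivative there, and its critical point is given by~\eqref{crit}. Smoothness follows from the implicit function theorem applied to the signed angles. Finally, $\partial_\varphi g_t=-\frac13a_tX\sin\alpha<0$ for $\varphi>0$.
\end{proof}

The vectors $n_t$ were chosen so that $\{g_t=1\}$ touches $\Sigma$. Put $X_t=a_t\cos2t$ and $Y_t=b_t\sin3t$. From $\sin^23t=\frac12(1-k)(2k+1)^2$ and $\sin6t=(4k^2-1)\sin2t$ one gets
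\begin{equation}\label{ident}
s_t:=Y_t^2=\frac{2(1-k)(2k+1)}{Q}=1-X_t^2,\qquad 2a_t^2\sin4t=3b_t^2\sin6t .
\end{equation}
Thus $(\alpha_t,\beta_t)=(2t,\frac\pi2-3t)$ solves~\eqref{crit} at $(s,\varphi)=(s_t,\pi)$. The maximizing points on this orbit are $\zeta_t=p_t+iq_t$ and $\bar\zeta_t$, where
\[
p_t=(X_t\cos2t,\;Y_t\sin3t),\qquad q_t=(X_t\sin2t,\;-Y_t\cos3t).
\]
Write $D=\mathrm{diag}(2,3)$, and let a prime denote $d/dt$. Both $\zeta_t$ and $\bar\zeta_t$ solve
\begin{equation}\label{line}
\langle z,n_t\rangle=1,\qquad \langle z,iDn_t\rangle=0,\qquad\langle z,n_t'\rangle=0 .
\end{equation}
The last equation is obtained by differentiating $X_t^2+Y_t^2=1$ and using~\eqref{ident}. Since $(2k+1)Q=4k^3+3k+2$, we have $b_t'>0$ for $t>0$. Hence $a_t'<0$ by~\eqref{line}, and $s_t=b_t^2\sin^23t$ increases strictly from $s_0=0$. A star will denote the value at $t=\pi/12$. In particular,
\[
a_*^2=\sqrt3\,b_*^2,\qquad a_*=0.9812\ldots,\qquad b_*=0.7455\ldots,\qquad s_*=0.277926\ldots
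\]

\begin{lemma}\label{lem-g}
One has $|n_t|^2<1.528$ for all $t$, and the following hold on $S^3$.
\begin{enumerate}
\item[(i)] $g\le1$ on $\Sigma$. On the set $\{s\le s_*\}$ one has $g\ge1$, with equality exactly on $\Sigma$.
\item[(ii)] The function $t\mapsto g_t(z)$ is nondecreasing as long as $s_t\le s$. In particular, $g=g_*$ on $\{s\ge s_*\}$.
\item[(iii)] If $s_*<s<1$ and $g(s,\varphi)\le1$, then $\partial_sg(s,\varphi)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(u)=a_t^2\cos^22u+b_t^2\sin^23u$ for $0\le u\le\pi/6$. For $u>0$ its derivative has the sign of $3b_t^2(4\cos 2u-1/\cos2u)-4a_t^2$, which is decreasing in $u$ and vanishes at $u=t$. So $F\le F(t)=1$. The choice $u=\pi/10$ gives $|n_t|^2\le\cos^{-2}(\pi/5)<1.528$.

(i) If $|\varphi|=\pi$, then $(\alpha,\beta)=(2u,\frac\pi2-3u)$ for some $u\in[0,\pi/6]$, and the Cauchy--Schwarz inequality gives $g_t^2\le F(u)\le1$. By continuity $g\le 1$ on $\Sigma$. Every $s\le s_*$ equals some $s_t$, and $g_t(s_t,\pi)=1$. The claim now follows from the monotonicity in $|\varphi|$.

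(ii) For $s=1$ we have $g_t=b_t$. Let $0<s_t\le s<1$, so that $Y/X\ge Y_t/X_t$. Put $l=\sin\alpha_t/\sin\beta_t<1$. By~\eqref{crit}, $\sin\alpha\ge l\sin\beta$. It follows that
\begin{equation}\label{beta}
\beta\le\beta_t,
\end{equation}
since otherwise also $\alpha>\alpha_t$, and then $3\alpha+2\beta>\pi$. Hence
\[
\frac{\cos^2\beta}{\cos^2\alpha}\ge\frac{1-\sin^2\beta}{1-l^2\sin^2\beta}\ge\frac{\cos^2\beta_t}{\cos^2\alpha_t},
\qquad\text{and so}\qquad
\frac{Y\cos\beta}{X\cos\alpha}\ge\frac{Y_t\cos\beta_t}{X_t\cos\alpha_t}=-\frac{a_t'}{b_t'} .
\]
This says that $\partial_tg_t=a_t'X\cos\alpha+b_t'Y\cos\beta\ge0$.

(iii) Here $g=g_*$. Suppose that $\partial_sg\ge0$, that is, $a_*Y\cos\alpha\le b_*X\cos\beta$. Multiplying by the last equation in~\eqref{crit} gives $\sin2\alpha\le\frac{\sqrt3}2\sin2\beta$. Since $\alpha<\pi/3$, this forces $\alpha\le\pi/6=\alpha_*$. Also $\beta\le\beta_*$ by~\eqref{beta}. The strictly concave function $x\mapsto a_*\sqrt{1-x}\cos\alpha+b_*\sqrt x\cos\beta$ is therefore at least $1$ at $x=s_*$, and it has nonnegative derivative at $x=s>s_*$. Its value at $s$, which is $g(s,\varphi)$, must then exceed $1$.
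\end{proof}

By the lemma, the minimum of $g$ on $S^3$ is $b_*$, and it is attained only on the circle $z_1=0$. For $b_*<\tau\le1$ and each $\varphi$ there is a unique $S(\varphi,\tau)\in[s_*,1)$ at which $g=\tau$, and $\{g<\tau\}=\{s>S(\varphi,\tau)\}$. The function $S$ is continuous, it is smooth for $\tau<1$, and $S(\pm\pi,1)=s_*$. Consequently $W$ is continuous on $(-\infty,1]$ and smooth on $(b_*,1)$, and
\begin{equation}\label{W}
W(\tau)=1-\frac1{2\pi}\int_{-\pi}^{\pi}S(\varphi,\tau)\,d\varphi,\qquad
\frac{dW}{d\tau}=\frac1{2\pi}\int_{-\pi}^\pi\frac{d\varphi}{|\partial_sg|}.
\end{equation}
The first formula also holds at $\tau=1$. The level set $\{g=1\}$ is the union of the graph $s=S(\varphi,1)$ and of $\Sigma\cap\{s\le s_*\}$. Since $g(0.91,0)=0.3\,a_*+\sqrt{0.91}\,b_*>1$, we have
\begin{equation}\label{tip}
S(0,1)>0.91>s_*+0.63 .
\end{equation}

\section{The Convexity and the Volume of $\Omega$}

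Write $n_*=c/\rho$, where $c=(A,B)$ is a unit vector. Then
\[
A^2=\frac{3-\sqrt3}2,\qquad B^2=\frac{\sqrt3-1}2,\qquad \rho^2=\frac{7-\sqrt3}8 .
\]
Put $\sigma=\sqrt{4A^2+9B^2}=2.41456\ldots$ and $\kappa=5AB/\sigma^2=0.41312\ldots$. The vectors
\[
c,\qquad e_1=(B,-A),\qquad e_2=\tfrac i\sigma(3B,-2A),\qquad e_3=\tfrac i\sigma(2A,3B)
\]
form an orthonormal basis, and the generator $z\mapsto iDz$ of the action satisfies
\begin{equation}\label{gen}
\langle iD(xc+ue_1+ve_2),e_3\rangle=\sigma(x-\kappa u).
\end{equation}

\begin{lemma}\label{lem-convex}
The function $H$ is convex. The function $\chi$ is nondecreasing and locally Lipschitz, and its slope on $(-\infty,1]$ is at most $2h_0$.
\end{lemma}

\begin{proof}
We use Hotelling's tube coordinates~\cite{hotelling}, with the cut locus argument familiar from volume comparison~\cite{HK}. The spherical distance from $z\in S^3$ to the orbit $\Gamma$ of $c$ is $\arccos(\rho g_*(z))$. Let $r_0=\arccos\rho$, $r_1=\arccos B$, and
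\[
h(r)=\chi(\rho^{-1}\cos r),\qquad 0\le r\le\pi .
\]
This function is continuous and nonincreasing. It equals $h_0\rho^{-2}\cos^2r$ on $[0,r_0]$, is smooth on $(r_0,r_1)$, and equals $2$ on $[r_1,\pi]$. In this proof a prime denotes $d/dr$.

By~\eqref{gen}, the map
\[
\Phi(\theta,r,\gamma)=R_\theta\bigl(\cos r\;c+\sin r\,(\cos\gamma\;e_1+\sin\gamma\;e_2)\bigr)
\]
has Jacobian $J=\sigma\sin r\,(\cos r-\kappa\sin r\cos\gamma)$. This is positive for $0<r\le r_1$, because $\kappa\tan r_1=3^{1/4}\kappa<1$. For $r_0<r<r_1$ let $E_r$ be the set of $\gamma\in[0,2\pi)$ such that $\Phi(0,r,\gamma)$ has distance exactly $r$ from $\Gamma$ and lies in $\{s>s_*\}$. These sets decrease as $r$ grows. Indeed, an initial part of a minimizing geodesic is minimizing, and beyond distance $r_0$ such a geodesic cannot meet $\{s=s_*\}$, where $g_*\ge1$.

By Lemma~\ref{lem-max}, points outside the null set $\Sigma$ have a unique nearest point on $\Gamma$. Since $S^3$ has volume $2\pi^2$, we obtain
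\[
-h'(r)=\frac1\pi\int_{E_r}J\,d\gamma\qquad\text{for almost every } r\in(r_0,r_1).
\]
It follows that $0\le-h'\le\sigma\sin 2r\le\sigma$ on $(r_0,r_1)$. As $E_r$ decreases and $\partial_rJ=\sigma(\cos2r-\kappa\sin2r\cos\gamma)$, it also follows that
\[
-h''\le\frac1\pi\int_0^{2\pi}\max(\partial_rJ,0)\,d\gamma\le\sigma\Bigl(2\cos2r_0+\frac{2\kappa}\pi\Bigr)<2.2,
\]
where $\cos 2r_0=(3-\sqrt3)/4$. Because $\tan r_0>0.72$, the first bound gives $dW/d\tau\le\sigma\cot r_0<4\le2h_0$. This proves the claims about $\chi$.

Let $\psi=\sqrt h$. On $(r_0,r_1)$ we have $h\ge2$, and therefore
\[
4h^{3/2}(\psi''+\psi)=4h^2+2hh''-(h')^2\ge16-8.8-\sigma^2>0 .
\]
The inequality $\psi''+\psi\ge0$ is clear on the other two intervals. The jumps of $h'$ are nonnegative: at $r_0$ because $2h_0\tan r_0>\sigma$, and at $r_1$ because $h'\le0$. Hence the even $2\pi$-periodic extension of $\psi$ satisfies $\psi''+\psi\ge0$ as a distribution. Equivalently, the $1$-homogeneous function $F$ on $\R^2$ with $F(\cos r,\sin r)=\psi(r)$ is convex. It is even in its second variable, hence nondecreasing in it on $[0,\infty)$. Thus $z\mapsto F(\langle z,c\rangle,|z-\langle z,c\rangle c|)$ is convex on $\C^2$. Taking the maximum over all rotations $R_\theta$, we see that
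\[
G(z)=|z|\sqrt{\chi(g_*(z)/|z|)}
\]
is convex.

Near $(1,0)$ the convex function $F(x,y)$ agrees with the linear function $\sqrt{h_0}\,x/\rho$, so it dominates this function everywhere. Hence $G\ge\sqrt{h_0}\,g_*$. Where $g(z)<|z|$ we have $g=g_*$ and $\sqrt H=G\ge\sqrt{h_0}\,g$. Elsewhere $\sqrt H=\sqrt{h_0}\,g\ge G$. So $\sqrt H=\max(G,\sqrt{h_0}\,g)$ is convex, and so is $H$.
\end{proof}

We shall use the primitive $\lambda=\frac12\omega(z,dz)$ of $\omega$. On $S^3\cap\{z_1\neq0\}$ it reads
\begin{equation}\label{liouville}
2\pi\lambda=3(1-s)\,d\theta_1+2s\,d\theta_2=3\,d\theta_1-s\,d\varphi .
\end{equation}
In particular $s\,d\varphi$ extends smoothly across the circle $z_2=0$, where it vanishes.

\begin{lemma}\label{lem-volume}
One has $h_0<2.166$ and $2\Vol(\Omega)<0.9337$.
\end{lemma}

\begin{proof}
In polar coordinates, $2\Vol(\Omega)=6\int_{S^3}H^{-2}d\nu$. The function $W\circ g$ sends the restriction of $\nu$ to $\{g<1\}$ to Lebesgue measure on $[0,W(1)]$. Therefore
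\begin{equation}\label{vol}
2\Vol(\Omega)=3-\frac6{h_0}+\frac{6I}{h_0^2},\qquad I=\int_{\{g>1\}}g^{-4}\,d\nu .
\end{equation}
Let $\Pi$ be the plane $\{\rho c+ue_1+ve_2\}$, which is given by the first two equations of~\eqref{line} at $t=\pi/12$. It meets $S^3$ in the circle $u^2+v^2=1-\rho^2$. The points $\zeta_*$ and $\bar\zeta_*$ have coordinates $(u_0,v_0)$ and $(u_0,-v_0)$, where
\[
u_0=\frac{AB}{4\rho},\qquad v_0=\sqrt{1-\rho^2-u_0^2}.
\]
Put $\delta=\frac\pi2+\arctan(u_0/v_0)$. With errors below $10^{-6}$,
\begin{gather*}
\rho=0.811476,\qquad \sigma=2.414566,\qquad\kappa=0.413127,\\
u_0=0.148407,\qquad v_0=0.565227,\qquad\delta=1.827563 .
\end{gather*}

\emph{Step 1: the value of $h_0$.} Lift the curve $s=S(\varphi,1)$, $-\pi\le\varphi\le\pi$, to $S^3$ by the maximizing points of Lemma~\ref{lem-max}. The lift is a simple arc in $\Pi\cap S^3$ from $\bar\zeta_*$ to $\zeta_*$. At $\varphi=0$ it passes through a point with $v=0$, and by~\eqref{tip} this is the one with $u<0$. So the arc turns clockwise through the angle $2\delta$ in the $(u,v)$-plane. Along it, $\theta_1$ goes from $-\pi/6$ to $\pi/6$. Since $\omega(c,e_1)=0$, $\omega(c,e_2)=\sigma\kappa/\pi$ and $\omega(e_1,e_2)=\sigma/\pi$, we have $\lambda|_\Pi=\frac{\sigma}{2\pi}(\kappa\rho\,dv+u\,dv-v\,du)$. Now~\eqref{W} and~\eqref{liouville} give
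\[
1-W(1)=\frac12+\frac\sigma\pi\bigl((1-\rho^2)\delta-\kappa\rho v_0\bigr)=0.83405\ldots,
\]
and hence $h_0<2.166$.

\smallskip

\emph{Step 2: the flat pieces.} Consider the two surfaces
\[
\Delta=\Pi\cap\{|z|\le1,\ u\le u_0\},\qquad \Lambda=\{p_t+iyq_t:\ 0<t<\tfrac\pi{12},\ |y|\le1\}.
\]
We claim that every $z$ with $|z|<g(z)=1$ can be rotated into $\Delta\cup\Lambda$. Since $z/|z|\notin\Sigma$, we have $z_2\ne0$. By Lemma~\ref{lem-g}(ii), the maximum of $\langle R_\theta z,n_t\rangle$ is then attained with some $t>0$. After a rotation we may take $\theta=0$. If $t<\pi/12$, then $z$ solves~\eqref{line}. These three equations are independent, so they define the line through $\zeta_t$ and $\bar\zeta_t$, and thus $z\in\Lambda$. If $t=\pi/12$, then $z\in\Pi$ and $\langle z,n_*'\rangle\ge0$. As $\langle e_1,n'_*\rangle<0$, this means $u\le u_0$, and the claim is proved.

The set $\{|z|<g(z)\le1\}$ has Lebesgue measure $\pi^2I/2$. By the claim, it lies in the cone with vertex $0$ over $\bigcup_\theta R_\theta(\Delta\cup\Lambda)$. The area formula gives $I\le I_\Delta+I_\Lambda$, where the contribution of a parametrized surface $z(x_1,x_2)$ is
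\[
\frac1\pi\int|\det(z,\partial_1z,\partial_2z,iDz)|\,dx_1dx_2 .
\]
On $\Delta$ the integrand is $\rho\sigma(\rho-\kappa u)$ by~\eqref{gen}, so
\[
I_\Delta=\frac\sigma\pi\Bigl(\rho^2\bigl((1-\rho^2)\delta+u_0v_0\bigr)+\frac23\kappa\rho v_0^3\Bigr)<0.38936 .
\]

\emph{Step 3: the ruled surface.} On $\Lambda$, omitting the index $t$ from $p_t$ and $q_t$, the determinant equals, up to sign,
\begin{multline*}
(p\wedge p')(q\wedge Dp)+y^2(q\wedge q')(p\wedge Dq)\\
=\tfrac12s_t'\,(N\cos2t\sin3t+y^2M\sin2t\cos3t)+s_t(1-s_t)MN(1-y^2).
\end{multline*}
Here $M=\frac12(5\cos t+\cos5t)$ and $N=\frac12(5\cos t-\cos5t)$. The expression is nonnegative. Its integral over $|y|\le1$ is $s_t'\Psi+\frac43s_t(1-s_t)MN$, where
\[
\Psi=\tfrac1{12}(5\sin2t+12\sin4t+8\sin6t-\sin10t).
\]
In terms of $k=\cos2t$ one has
\[
MN=\tfrac12(1+k)^2(3-2k)Q,\qquad \Psi'=\tfrac23(1+k)^2(3-2k)(10k^2-5k-2).
\]
Hence $\Psi'=\frac43(1-2s_t)MN$ by~\eqref{ident}, and integration by parts yields
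\[
\pi I_\Lambda=s_*\Bigl(\frac56+\frac{\sqrt3}2\Bigr)+\frac43\int_0^{\pi/12}MNs_t^2\,dt .
\]
The first term is less than $0.4723$. For the second, note that $MN=6-\frac14(25\sin^2t-\sin^25t)\le6$. Moreover, with $x=\sin^2t$,
\[
s_t=\frac{4x(3-4x)}{3-6x+8x^2}\le4.1\Bigl(x+\frac{x^2}3\Bigr)\le4.1\,t^2 .
\]
The first inequality follows from $0.3-4.5x+24.6x^2>0$, and the second from the power series of $\arcsin^2\sqrt x$. The second term is thus at most $\frac85(4.1)^2(\pi/12)^5<0.0331$. So $I_\Lambda<0.1609$ and $I<0.5503$.

The right-hand side of the volume formula~\eqref{vol} increases with $I$, and also with $h_0$ because $h_0>2I$. We conclude that
\[
2\Vol(\Omega)<3-\frac6{2.166}+\frac{6\cdot0.5503}{2.166^2}<0.9337 .\qedhere
\]
\end{proof}

\section{The Reeb Dynamics of $\Omega$}

The boundary of $\Omega$ is not smooth, so we work with generalized characteristics. The capacity of any convex domain is the least action of a generalized closed characteristic on its boundary (see \cite[Section~2.3]{AO}). Since $H$ is convex and $2$-homogeneous, this says that $\ehzcap(\Omega)$ is the least $T>0$ for which
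\begin{equation}\label{ham}
\dot z=\frac{\pi}6\,iD\xi,\qquad\xi\in\partial H(z)\quad\text{almost everywhere},
\end{equation}
has a $T$-periodic Lipschitz solution on $\partial\Omega$. Here $\partial H$ is the subdifferential.

\begin{proof}[{\bf Proof of Proposition~\ref{mainprop}}]
By Lemmas~\ref{lem-convex} and~\ref{lem-volume}, only the capacity remains to be computed. Since $H\ge2|z_2|^2$, the domain lies in a symplectic cylinder of capacity one, so $\ehzcap(\Omega)\le1$. Let $z$ be a $T$-periodic solution of~\eqref{ham} on $\partial\Omega$. We must show that $T\ge1$.

Because $H$ is $R_\theta$-invariant, every $\xi\in\partial H(z)$ is orthogonal to $iDz$. Hence $|z|$ is constant along the solution. By homogeneity we may rescale it to lie on $S^3$ without changing $T$. As $\chi$ is strictly increasing on $[b_*,\infty)$, the function $g$ has a constant value $\tau$ along it. Euler's identity gives $\int_z\lambda=\chi(\tau)T$.

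If $\tau=b_*$, the loop lies in the circle $z_1=0$ and $\chi(\tau)=2$. Then $T$ is the winding number of $z_2$, so $T\ge1$. From now on $\tau>b_*$, so that $z_1$ never vanishes. If $m$ is its winding number, then~\eqref{liouville} gives
\begin{equation}\label{action}
\chi(\tau)\,T=3m-\frac1{2\pi}\int_z s\,d\varphi .
\end{equation}
By the chain rule for Lipschitz functions \cite[Section~2.3]{clarke},
\[
\xi=(2\chi(\tau)-\mu\tau)\,z+\mu\eta .
\]
Here $\mu\ge0$ lies between the one-sided derivatives of $\chi$ at $\tau$, and $\eta\in\partial g(z)$ is a convex combination of vectors $R_{-\theta}n_t$ with $\langle R_\theta z,n_t\rangle=\tau$. The first term moves $z$ along its $R_\theta$-orbit, and does not affect $s$ or $\varphi$.

For a single vector $\eta=R_{-\theta}n_t$ and $0<s<1$, equation~\eqref{ham} and Lemma~\ref{lem-max} give $|\dot s|=\pi\mu\,b_tY\sin\beta$. By~\eqref{crit},
\[
a_tXe^{i\alpha}+b_tYe^{i\beta}=\tau+\tfrac52\,i\,b_tY\sin\beta,
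\]
and the left-hand side has modulus at most $|n_t|$. Passing to convex combinations, and noting that $\dot s=0$ where $s=0$, we obtain
\begin{equation}\label{speed}
|\dot s|\le\frac{2\pi}5\,\mu\sqrt{1.528-\tau^2}.
\end{equation}
In the region $s>s_*$, where $g=g_*$, equation~\eqref{ham} also gives
\begin{equation}\label{phidot}
\dot\varphi=\pi\mu\Bigl(\frac{a_*\cos\alpha}X-\frac{b_*\cos\beta}Y\Bigr)=-2\pi\mu\,\partial_sg .
\end{equation}
At $\varphi=\pm\pi$ both maximizing points give this same value. There are three cases.

\medskip

\emph{Case 1: $b_*<\tau<1$.} Here $\mu=dW/d\tau$ and $s=S(\varphi,\tau)$. By~\eqref{phidot} the angle $\varphi$ increases strictly, and by~\eqref{W} a full turn takes the time
\[
\int_{-\pi}^\pi\frac{d\varphi}{2\pi\mu\,|\partial_sg|}=1 .
\]
So $T$ is a positive integer.

\medskip

\emph{Case 2: $\tau>1$.} The loop avoids $\Sigma$, so $\varphi$ is a continuous function on it with values in $(-\pi,\pi)$. Thus $3m$ is twice the winding number of $z_2$, and $m$ is even. Now $\mu=2h_0\tau$ and $\xi=\mu\eta$. Therefore $\dot\theta_1$ is a convex combination of the numbers $\frac\pi3\mu a_t\cos\alpha/X$, which are positive because $\alpha\le\pi/3$. It follows that $m\ge2$.

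By~\eqref{speed}, $|\dot s|\le\frac{2\pi}5\cdot1.528\,h_0$. Also $\chi(\tau)\le1.528\,h_0$. Integrating by parts in~\eqref{action}, we get
\[
6\le 3m=\chi(\tau)\,T-\frac1{2\pi}\int_z\varphi\,ds\le1.528\,h_0\Bigl(1+\frac\pi5\Bigr)T<5.4\,T .
\]

\medskip

\emph{Case 3: $\tau=1$.} Outside $\Sigma$ the loop lies on the graph $s=S(\varphi,1)$, and $\varphi$ is nondecreasing there by~\eqref{phidot}. On each excursion from $\Sigma$, the angle $\varphi$ therefore runs from $-\pi$ to $\pi$. By~\eqref{tip}, the total variation of $s$ on an excursion exceeds $1.26$. Since $\mu\le2h_0$, estimate~\eqref{speed} gives $|\dot s|<4$. So the number $j$ of excursions is finite, and
\begin{equation}\label{time}
T\ge0.315\,j .
\end{equation}
If the loop never meets $\Sigma$, then $\varphi$ is constant and we put $j=0$.

The form $s\,d\varphi$ vanishes on $\dot z$ at almost every time at which $z\in\Sigma$. Write $w=W(1)\in(0,0.166)$. By~\eqref{W}, each excursion contributes $2\pi(1-w)$ to $\int s\,d\varphi$, so~\eqref{action} becomes
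\[
(2+w)\,T=3m-j+jw .
\]
Suppose that $0<T<1$. Then $j\le3$ by~\eqref{time}, and $0<3m-j+jw<2+w$. For $j=0$ and $j=1$, no integer $m$ satisfies these inequalities. For $j=2$ they force $T=(1+2w)/(2+w)<0.62$, and for $j=3$ they force $T=3w/(2+w)<0.25$. Both values contradict~\eqref{time}.

\medskip

Thus $T\ge1$ in every case, and $\ehzcap(\Omega)=1$.
\end{proof}

\end{document}
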